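\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cRic}{\widetilde{\Ric}}
\newcommand{\cY}{\widetilde{Y}}
\newcommand{\csigma}{\widetilde{\sigma}}
\newcommand{\hsigma}{\widehat{\sigma}}
\newcommand{\oGamma}{\overline{\Gamma}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\av}[1]{\mathbf{M}[#1]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

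\begin{document}

\title[Obata theorems for the weighted $\sigma_k$-curvature]{Sharp Obata theorems for the weighted $\sigma_k$-curvature, and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a density on Euclidean space which has constant weighted $\sigma_k$-curvature and lies in the closure of the elliptic cones is a Gaussian, provided the weighted volume of balls grows sublinearly along some sequence of radii.  This growth condition is optimal.  The special case of finite measure confirms an expectation of Case, who obtained the conclusion in the open negative cone under a $C^2$ asymptotic condition.  We also show that the corresponding statement for general shrinking gradient Ricci solitons is false: on round lens spaces of large order, the total weighted $\sigma_2$-curvature functional has elliptic critical points which are not solitons.
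\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Obata~\cite{Obata} proved that on a closed manifold, a metric of constant scalar curvature which is conformal to an Einstein metric is itself Einstein.  Viaclovsky~\cite{Viaclovsky} extended this to the $\sigma_k$-curvatures in the conformal class of the round sphere.  On Euclidean space his argument needs strong control at infinity, which was later relaxed through integral estimates~\cite{CGY,Gonzalez} and removed by the method of moving spheres~\cite{LiLi}.  Recently Wu~\cite{Wu} proved the $\sigma_2$ version of Obata's theorem on every closed positive Einstein manifold of dimension at least five.

There is a parallel theory in which changes of the measure replace conformal changes, and shrinking gradient Ricci solitons replace Einstein metrics.  It begins with Perelman's $\mW$-functional~\cite{Perelman}.  The fully nonlinear invariants of this theory were introduced by Case~\cite{Case} (see also~\cite{CaseSMMS}) and are defined as follows.  For $z\in\bR$ and a symmetric $n\times n$ matrix $A$, define $\sigma_j^\infty(z;A)$ and the elliptic cones by
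\begin{gather*}
 e^{zt}\det(I+tA)=\sum_{j\geq0}\sigma_j^\infty(z;A)\,t^j, \\
 \Gamma_k^\pm=\left\{(z;A)\colon(\pm1)^j\sigma_j^\infty(z;A)>0\text{ for }1\leq j\leq k\right\}.
\end{gather*}
Given a manifold with density $(M^n,g,e^{-\phi}\dvol)$, with $\phi$ smooth, and a scale $\tau>0$, put $\lambda=\frac1{2\tau}$ and
\begin{align*}
 \cRic_\phi&=\Ric+\nabla^2\phi-\lambda g, & \cY_\phi&=\lambda\phi-\tfrac12\left(R+|\nabla\phi|^2\right),\\
 \csigma_{k,\phi}&=\sigma_k^\infty\bigl(\cY_\phi;\cRic_\phi\bigr), & \hsigma_{k,\phi}&=\sigma_k^\infty\bigl(\cY_\phi-\lambda;\cRic_\phi\bigr).
\end{align*}
In particular, $2\hsigma_{2,\phi}=\hsigma_{1,\phi}^2-|\cRic_\phi|^2$.  The functional
\[ \mW_k(g,\phi,\tau)=\int_M\tau^k\csigma_{k,\phi}\,(4\pi\tau)^{-\frac n2}e^{-\phi}\dvol \]
is considered on the set $\mC_1(g)$ of pairs $(\phi,\tau)$ with $\int(4\pi\tau)^{-n/2}e^{-\phi}\dvol=1$.  By~\cite[Theorem~1.1]{Case}, on a closed manifold the critical points of $\mW_2\colon\mC_1(g)\to\bR$ are exactly the solutions of
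\begin{equation}
\label{eqn:critical}
 \hsigma_{2,\phi}=\mathrm{const},\qquad \int_M\bigl\lp\Ric+\cRic_\phi-\hsigma_{1,\phi}\,g,\ \cRic_\phi\bigr\rp\,e^{-\phi}\dvol=0 .
\end{equation}
On $\bR^n$ the only property of a critical point that we use is the first equation.

Case~\cite[Theorem~1.2]{Case} showed that a critical point of $\mW_2\colon\mC_1(dx^2)\to\bR$ is a shrinking Gaussian if both of the following hold:
\begin{enumerate}
\item[(a)] $(\cY_\phi-\lambda;\cRic_\phi)\in\Gamma_2^-$ everywhere;
\item[(b)] $|x|^2\phi(x/|x|^2)$ has a $C^2$ extension which is positive at the origin.
\end{enumerate}
He proved a similar result for all $k$~\cite[Theorem~7.4]{Case}, and expected that (b) could be replaced by finiteness of the measure~\cite[Section~7]{Case}.  Our first result removes (b) and reduces (a) to an inequality at one point.

\begin{thm}
\label{thm:2}
Let $(\phi,\tau)$ be a critical point of $\mW_2\colon\mC_1(dx^2)\to\bR$ on $\bR^n$.  If $|\cRic_\phi|\leq|\hsigma_{1,\phi}|$ at some point, then $\phi(x)=|x-x_0|^2/4\tau$ for some $x_0\in\bR^n$.
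\end{thm}

Either one of (a) and (b) implies the hypothesis of Theorem~\ref{thm:2}; see Remark~\ref{rk:decay}.  Even finiteness of the measure is more than is needed, as the following result for general $k$ shows.

\begin{thm}
\label{thm:k}
Let $k\geq1$, $\tau>0$ and $\phi\in C^\infty(\bR^n)$.  Suppose that $\hsigma_{k,\phi}$ is constant and that
\begin{equation}
\label{eqn:growth}
 \liminf_{R\to\infty}\frac1R\int_{B_R}e^{-\phi}\,dx=0 .
\end{equation}
If $k\geq2$, suppose also that $(\cY_\phi-\lambda;\cRic_\phi)\in\oGamma{}_k^+\cup\oGamma{}_k^-$ at every point; when $\hsigma_{k,\phi}\neq0$ it suffices to assume this at one point.  Then
\[ \phi(x)=\frac{|x-x_0|^2}{4\tau}+b \]
for some $x_0\in\bR^n$ and $b\in\bR$.
\end{thm}

Condition~\eqref{eqn:growth} is optimal for every $n$ and $k$, since there are elliptic solutions of exactly linear growth.  For $k\geq2$ the theorem also fails if $\phi$ is only $C^{1,1}$; see Remark~\ref{rk:sharp}.  When $k=1$, the function $e^{-\phi/2}$ solves a logarithmic Schr\"odinger equation, whose positive solutions vanishing at infinity are known to be Gaussians~\cite{dAMS,Troy}.  We fall short of a statement with no ellipticity hypothesis at all.  For $k=2$, the one possibility that we do not exclude is a smooth solution for which $\hsigma_{2,\phi}$ is a negative constant.

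On a compact shrinking gradient Ricci soliton, every critical point of $\mW_1\colon\mC_1(g)\to\bR$ is a soliton (Perelman~\cite{Perelman}; see~\cite[Theorem~7.1]{Case}).  Together with Theorem~\ref{thm:2} and Wu's theorem, this suggests the same conclusion for elliptic critical points of $\mW_2$.  That is false, even in constant curvature.

\begin{thm}
\label{thm:lens}
Let $g$ be the round metric on $S^3/\bZ_N$, where $\bZ_N$ acts on $S^3\subset\mathbb{C}^2$ by scalar multiplication.  For every sufficiently large $N$ there is a critical point $(\phi,\tau)$ of $\mW_2\colon\mC_1(g)\to\bR$ such that $(\cY_\phi-\lambda;\cRic_\phi)\in\Gamma_2^-$ everywhere and $\cRic_\phi\not\equiv0$.
\end{thm}

The proof of Theorem~\ref{thm:k} starts from the conservation law used in~\cite{Case}.  We add universal pointwise estimates for entire solutions, proved by Bernstein's method (cf.\ \cite{Chen,GuanWang,Modica}), and integral estimates for the Newton tensors in the spirit of~\cite{CGY,Gonzalez}.  To reach the optimal growth rate, we test the conservation law against a bounded vector field built from a convex function.  This is the mechanism behind the monotonicity formula for stationary varifolds~\cite{Simon}.  The solutions in Theorem~\ref{thm:lens} concentrate along a short closed geodesic and are found by a shooting argument.

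Section~\ref{sec:algebra} collects the algebraic facts we need.  Section~\ref{sec:estimates} contains the divergence identities and the pointwise estimates.  Theorems~\ref{thm:2} and~\ref{thm:k} are proved in Section~\ref{sec:obata}, and Theorem~\ref{thm:lens} in Section~\ref{sec:lens}.

\section{Algebraic Preliminaries}
\label{sec:algebra}

Write $\sigma_j=\sigma_j^\infty(z;A)$, and let $T_j=\sum_{i=0}^j(-1)^i\sigma_{j-i}A^i$ be the weighted Newton transformations.  These are homogeneous of degree $j$ in $(z;A)$, and
\begin{equation}
\label{eqn:generating}
 \sum_{j\geq0}T_jt^j=e^{zt}\det(I+tA)\,(I+tA)^{-1}.
\end{equation}
From the generating functions one reads off
\begin{equation}
\label{eqn:algebra}
\begin{gathered}
 \partial_z\sigma_j=\sigma_{j-1},\qquad \partial_A\sigma_j=T_{j-1},\\
 T_{j-1}A=\sigma_jI-T_j,\qquad \lp T_{j-1},A\rp=j\sigma_j-z\sigma_{j-1}.
\end{gathered}
\end{equation}
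Moreover, let $a$ be an eigenvalue of $A$ and let $b_j$ be $\sigma_j^\infty$ computed with $a$ omitted.  Then $b_j$ is the corresponding eigenvalue of $T_j$, and $\sigma_j=b_j+ab_{j-1}$.  We use two results of Case~\cite[Theorem~2.4 and Proposition~2.13]{Case}: the Newton inequalities
\begin{equation}
\label{eqn:newton}
 (j+1)\sigma_{j-1}\sigma_{j+1}\leq j\sigma_j^2
\end{equation}
hold for all $(z;A)$, and $T_0,\dotsc,T_{k-1}$ are positive definite on $\Gamma_k^+$.

\begin{lem}
\label{lem:cone}
Let $(z;A)\in\oGamma{}_k^+$.
\begin{enumerate}
\item $0\leq T_j\leq(j+1)\sigma_jI$ for $0\leq j\leq k-1$.
\item If $\sigma_k>0$, then $(z;A)\in\Gamma_k^+$ and $k\sigma_k\leq(k!\,\sigma_k)^{1/k}\sigma_{k-1}$.
\item If $k\geq2$, then $|A|\leq\sigma_1$.  In particular, $\sigma_1=0$ only if $(z;A)=0$.
\item If $\sigma_{k-1}>0$, then the Hessian of $\sigma_k^\infty$ at $(z;A)$ is nonpositive on the kernel of its differential.
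\end{enumerate}
\end{lem}

\begin{proof}
(1) By continuity we may assume that $(z;A)\in\Gamma_k^+$, and the case $j=0$ is trivial.  With $a$ and $b_j$ as above, $b_{j-1}$ and $b_j$ are positive.  Since $b_{j+1}+ab_j=\sigma_{j+1}>0$, inequality~\eqref{eqn:newton} gives
\[ -ab_{j-1}<\frac{b_{j-1}b_{j+1}}{b_j}\leq\frac j{j+1}b_j . \]
Hence $\sigma_j=b_j+ab_{j-1}\geq b_j/(j+1)$.

(2) By~\eqref{eqn:newton}, $(j!\,\sigma_j)^{1/j}$ is nonincreasing in $j\leq k$ on $\Gamma_k^+$, and so also on its closure.

(3) This follows from $2\sigma_2=\sigma_1^2-|A|^2$ and $\sigma_1=z+\tr A$.

(4) The polynomial $\sigma_j^\infty(z;A)$ is the locally uniform limit, as $m\to\infty$, of the usual $j$-th elementary symmetric function of $A\oplus\frac zmI_m$.  The $k$-th root of the usual $k$-th elementary symmetric function is concave on its positive cone~\cite{CNS}.  Hence $(\sigma_k^\infty)^{1/k}$ is locally concave on $\Gamma_k^+$, which gives the claim there.  It extends by continuity to boundary points at which the differential is nonzero.
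\end{proof}

The next lemma is needed only in the degenerate case.

\begin{lem}
\label{lem:double}
If $\sigma_k=\sigma_{k+1}=0$, then $z=0$.
\end{lem}

\begin{proof}
Suppose $z\neq0$ and set $f(t)=e^{zt}\det(I+tA)$.  By Rolle's theorem, every derivative $f^{(l)}$ is $e^{zt}$ times a real-rooted polynomial of degree $\operatorname{rank}A$.  If $A=0$, none of them vanishes.  Otherwise $(f^{(l+1)}/f^{(l)})'<0$ wherever $f^{(l)}\neq0$, so a multiple zero of $f^{(l+1)}$ is a zero, and hence a multiple zero, of $f^{(l)}$.  As $0$ is a multiple zero of $f^{(k)}$, we obtain $f(0)=0$, which is absurd.
\end{proof}

\section{Divergence structure and pointwise estimates}
\label{sec:estimates}

In this section and the next we work on $\bR^n$ and dilate so that $\lambda=1$.  Set
\[ A=I-\nabla^2\phi=-\cRic_\phi,\qquad Z=1-\phi+\tfrac12|\nabla\phi|^2=1-\cY_\phi, \]
and evaluate $\sigma_j$ and $T_j$ at $(Z;A)$, so that $\sigma_j=(-1)^j\hsigma_{j,\phi}$.  Let $d\mu=e^{-\phi}dx$, and let $\delta_\phi=\divg-\iota_{\nabla\phi}$ be the weighted divergence.  The first identity below is due to Case~\cite[Section~6]{Case}; we include a short proof.

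\begin{lem}
\label{lem:div}
For every $j\geq0$ it holds that $\delta_\phi T_j=-\sigma_j\nabla\phi$.  Consequently,
\begin{align}
\label{eqn:div_phi} \delta_\phi(T_j\nabla\phi)&=\tr T_j-(j+1)\sigma_{j+1}+\sigma_j\left(1-\phi-\tfrac12|\nabla\phi|^2\right),\\
\label{eqn:conservation} \delta_\phi(T_jA)&=\nabla\sigma_{j+1}.
\end{align}
\end{lem}

\begin{proof}
The matrix $I+tA$ is a Hessian, so its cofactor matrix is divergence-free.  Since $\nabla Z=-A\nabla\phi$, taking the divergence of~\eqref{eqn:generating} gives $\divg T_j=(T_j-\sigma_jI)\nabla\phi$.  The other two identities now follow from~\eqref{eqn:algebra}.
\end{proof}

From now until the end of Section~\ref{sec:obata} we assume that
\begin{equation}
\label{eqn:standing}
 \sigma_k\equiv c\quad\text{and, if $k\geq2$,}\quad (Z;A)\in\oGamma{}_k^+\cup\oGamma{}_k^-\ \text{ everywhere}.
\end{equation}
The letter $C$ denotes positive constants depending only on $n$, $k$ and $c$.  The following lemma linearizes the equation at a point, even where it degenerates.

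\begin{lem}
\label{lem:linearize}
Let $x\in\bR^n$; if $k\geq2$, assume that $(Z;A)(x)\neq0$.  There is a symmetric matrix $\Theta$ with $0\leq\Theta\leq kI$ such that, at $x$, the operator $\mL\psi=\lp\Theta,\nabla^2\psi\rp-\lp\nabla\phi,\nabla\psi\rp$ satisfies
\begin{equation}
\label{eqn:LZ}
 \mL\phi\leq Z+C,\qquad \mL Z\geq\frac{Z^2}{2nk}-C .
\end{equation}
If $k\geq2$ and $\sigma_1(x)<0$, then also
\begin{equation}
\label{eqn:LDelta}
 \mL\Delta\phi\geq\tfrac1n(\Delta\phi)^2-\Delta\phi .
\end{equation}
\end{lem}

\begin{proof}
If $k=1$, let $j=1$.  If $k\geq2$, then $\varepsilon=\sgn\sigma_1(x)$ is nonzero and $\varepsilon(Z;A)\in\oGamma{}_k^+$ near $x$.  Let $j$ be the least index in $\{1,\dotsc,k\}$ with $\sigma_j(x)=0$, or $j=k$ if there is none.  Then $\varepsilon^j\sigma_j$ has a local minimum at $x$.

In all cases $\nabla\sigma_j(x)=0$ and $\sigma_{j-1}(x)\neq0$.  Set $\Theta=T_{j-1}(x)/\sigma_{j-1}(x)$.  Lemma~\ref{lem:cone} and~\eqref{eqn:algebra} give $0\leq\Theta\leq kI$ and
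\[ \left|\lp\Theta,A\rp+Z\right|=\left|j\sigma_j/\sigma_{j-1}\right|\leq C . \]
Thus $\mL\phi=\tr\Theta-\lp\Theta,A\rp-|\nabla\phi|^2\leq Z+C$.  The equation $\partial_i\sigma_j=0$ reads $\mL\phi_i=-\phi_i$.  Therefore
\[ \mL Z=\lp\Theta,(\nabla^2\phi)^2-\nabla^2\phi\rp=\lp\Theta,A^2\rp-\lp\Theta,A\rp\geq\frac{\lp\Theta,A\rp^2}{nk}-\lp\Theta,A\rp, \]
which proves~\eqref{eqn:LZ}.

Now let $k\geq2$ and $\varepsilon=-1$.  Along the curve $t\mapsto-(Z;A)(x+te_i)$ in $\oGamma{}_j^+$, the function $\sigma_j^\infty$ has a local minimum at $t=0$.  Differentiating twice and using Lemma~\ref{lem:cone}(4) gives $-Z_{ii}-\lp\Theta,A_{ii}\rp\geq0$.  That is, $\mL\phi_{ii}\geq|\nabla\phi_i|^2-\phi_{ii}$.  Summing over $i$ gives~\eqref{eqn:LDelta}.
\end{proof}

The resulting estimates require no assumption at infinity.

\begin{prop}
\label{prop:pointwise}
There is a constant $C_0=C_0(n,k,c)$ such that $w:=\phi+C_0$ satisfies
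\[ w\geq1,\qquad |\nabla\phi|^2\leq Cw,\qquad \sigma_1\geq-Cw . \]
\end{prop}

\begin{proof}
Fix $x_1\in\bR^n$ and let $\eta=(1-|x-x_1|^2)^2$ on $B_1(x_1)$, so that $|\nabla\eta|^2\leq C\eta$.  Let $f(t)=\frac12(t+\sqrt{1+t^2})$ and $P=Z-f(\phi)$.  Note that $f\geq\max(t,0)$ and $0<f',f''<1$.

Suppose that $\eta P$ has a positive maximum at $x$.  There $Z>P>0$ and $Z>\phi$, so $|\nabla\phi|^2\leq4Z$.  By~\eqref{eqn:LZ}, $\mL P\geq Z^2/(4nk)-C$ at $x$.  Since $\nabla P=-P\nabla\eta/\eta$,
\[ 0\geq\mL(\eta P)=\eta\mL P+P\mL\eta-\frac{2P}\eta\Theta(\nabla\eta,\nabla\eta)\geq\frac{\eta Z^2}{4nk}-C-CZ\left(1+\sqrt{\eta Z}\right). \]
Multiplying by $\eta$ shows that $\eta Z\leq C$ at $x$.  Hence $P(x_1)\leq C$.  As $x_1$ is arbitrary, $\frac12|\nabla\phi|^2\leq C+\phi+\max(\phi,0)$ on $\bR^n$.  This gives the first two estimates.

The third is trivial if $k=1$, so let $k\geq2$ and put $W=w(x_1)$.  Since $\sqrt w$ is Lipschitz, $|Z|+|\nabla\phi|^2\leq CW$ on $B_1(x_1)$.  Suppose that $\eta\Delta\phi$ has a positive maximum at $x$, and recall that $\sigma_1=Z+n-\Delta\phi$.  If $\sigma_1(x)\geq0$, then $\Delta\phi(x)\leq CW$.  Otherwise~\eqref{eqn:LDelta} gives
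\[ 0\geq\mL(\eta\Delta\phi)\geq\tfrac1n\eta(\Delta\phi)^2-C\sqrt W\,\Delta\phi . \]
In either case $\Delta\phi(x_1)\leq CW$, and so $\sigma_1(x_1)\geq-CW$.
\end{proof}

\section{Obata theorems on Euclidean space}
\label{sec:obata}

Let $\varepsilon=\sgn\sigma_1$ if $k\geq2$ and $\varepsilon=1$ if $k=1$.  Set
\[ \sigma=\varepsilon^{k-1}\sigma_{k-1}=|\sigma_{k-1}|,\qquad T=\varepsilon^{k-1}T_{k-1},\qquad S=TA . \]
Then $T$ commutes with $A$, and $0\leq T\leq k\sigma I$ by Lemma~\ref{lem:cone}.  The function $\varepsilon$ may change sign, but only across the set $\{\sigma_1=0\}$, on which $T_{k-1}$ vanishes.  Hence for each smooth vector field $V$, the field $TV$ is locally Lipschitz and $\delta_\phi(TV)=\varepsilon^{k-1}\delta_\phi(T_{k-1}V)$ almost everywhere.  In particular, \eqref{eqn:conservation} gives
\begin{equation}
\label{eqn:weak}
 \int\lp S,\nabla V\rp\,d\mu=0\qquad\text{for all }V\in C_c^\infty(\bR^n;\bR^n).
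\end{equation}

\subsection{Integral estimates}

We first bound $\sigma$, and then $S$, in terms of the weighted volume.

\begin{lem}
\label{lem:sigma}
For all $R\geq1$,
\[ \int_{B_R}\sigma\left(1+|\nabla\phi|^2\right)d\mu\leq C\left(1+\mu(B_{2R})\right). \]
\end{lem}

\begin{proof}
We begin by showing that
\begin{equation}
\label{eqn:local}
 \int_{B_1(x_1)}\sigma w\,d\mu\leq C\qquad\text{for all }x_1\in\bR^n .
\end{equation}
Put $W=w(x_1)$.  On $B_{k+1}(x_1)$ we have $W/C\leq w\leq CW$, because $\sqrt w$ is Lipschitz and $w\geq1$.  This settles the case $k=1$, so let $k\geq2$.

At points of this ball where $\sigma_1\leq0$, Lemma~\ref{lem:cone}(3) and Proposition~\ref{prop:pointwise} give $|Z|+|A|\leq CW$.  At the other points $\sigma_1,\dotsc,\sigma_k\geq0$.  Thus $|\sigma_j|\leq\sigma_j+CW^j$ on the ball for $j\leq k$.  For $j\leq k-1$ we have $|T_j|\leq C|\sigma_j|$, so~\eqref{eqn:div_phi} gives
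\[ \left|(j+1)\sigma_{j+1}+\divg(T_j\nabla\phi)\right|+|T_j\nabla\phi|\leq CW|\sigma_j| . \]
Integrating against a cutoff function yields, for $1\leq\rho\leq k$,
\[ \int_{B_\rho(x_1)}|\sigma_{j+1}|\,dx\leq CW\int_{B_{\rho+1}(x_1)}|\sigma_j|\,dx+CW^{j+1}. \]
By induction, $\int_{B_1(x_1)}\sigma\,dx\leq CW^{k-1}$.  Since $e^{-\phi}\leq Ce^{-W/C}$ on the ball, \eqref{eqn:local} follows.

Next, \eqref{eqn:div_phi} with $j=k-1$ implies that almost everywhere
\[ \sigma\left(\phi+\tfrac12|\nabla\phi|^2-1-nk\right)\leq k|c|-\delta_\phi(T\nabla\phi). \]
Integrate against $\eta^2d\mu$, where $\eta=\exp(-\max(|x|-R,0))$; this is legitimate by~\eqref{eqn:local}.  As $|\nabla\eta|\leq\eta$, we have $2\eta|T(\nabla\phi,\nabla\eta)|\leq\eta^2\sigma(\frac14|\nabla\phi|^2+4k^2)$.  Hence, with $C_1=1+nk+4k^2$,
\[ \int\eta^2\sigma\left(\phi-C_1+\tfrac14|\nabla\phi|^2\right)d\mu\leq k|c|\int\eta^2\,d\mu . \]
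Since $\phi\geq-C$, it follows that
\[ \int\eta^2\sigma\left(1+|\nabla\phi|^2\right)d\mu\leq C\int\eta^2\,d\mu+C\int_{\{\phi\leq C_1+1\}}\eta^2\sigma\,d\mu . \]
Tile $\bR^n$ by cubes of diameter one.  If a cube $Q$ meets $\{\phi\leq C_1+1\}$, then $\phi\leq C$ on $Q$, and so $\int_Q\sigma\,d\mu\leq C\mu(Q)$ by~\eqref{eqn:local}.  The values of $\eta$ on a cube are comparable.  Thus the right-hand side is at most $C\int\eta^2d\mu$, which is at most $C(1+\mu(B_{2R}))$ because $e^{-\phi}\leq C$.
\end{proof}

\begin{lem}
\label{lem:S}
For all $R\geq1$ it holds that $\int_{B_R}|S|\,d\mu\leq C(1+\mu(B_{4R}))$.
\end{lem}

\begin{proof}
Let $q=\tr(TA^2)\geq0$, and note that $|S|^2\leq k\sigma q$.  Let $\eta$ be a cutoff function supported in $B_{2R}$, with $\eta=1$ on $B_R$ and $|\nabla\eta|\leq2$.  Taking $V=\eta^2\nabla\phi$ in~\eqref{eqn:weak} gives
\begin{align*}
 \int\eta^2q\,d\mu&=\int\left(\eta^2\tr S+2\eta S(\nabla\phi,\nabla\eta)\right)d\mu\\
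 &\leq\frac12\int\eta^2q\,d\mu+C\int_{B_{2R}}\sigma\left(1+|\nabla\phi|^2\right)d\mu .
\end{align*}
Now use $2|S|\leq k\sigma+q$ and Lemma~\ref{lem:sigma}.
\end{proof}

\subsection{Constant weighted $\sigma_k$-curvature}

\begin{proof}[Proof of Theorem~\ref{thm:k}]
If $c\neq0$, then by Lemma~\ref{lem:cone}(2) the set of points at which $(Z;A)\in\oGamma{}_k^+\cup\oGamma{}_k^-$ is both open and closed.  So in all cases~\eqref{eqn:standing} holds.

Let $\Pi(x)=x-\nabla\phi(x)$, so that $D\Pi=A$.  Let $h(y)=\sqrt{1+|y|^2}$, which satisfies $|\nabla h|\leq1$ and $\nabla^2h>0$.  Choose $\eta\geq0$ supported in $B_{2R}$, with $\eta=1$ on $B_R$ and $|\nabla\eta|\leq2/R$.  For $V=\eta\,(\nabla h)\circ\Pi$ we have
\[ \lp S,\nabla V\rp=\eta\left\lp TA^2,(\nabla^2h)\circ\Pi\right\rp+S\bigl(\nabla\eta,(\nabla h)\circ\Pi\bigr). \]
The first term is nonnegative because $TA^2\geq0$.  Hence~\eqref{eqn:weak} and Lemma~\ref{lem:S} give
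\[ \int_{B_R}\left\lp TA^2,(\nabla^2h)\circ\Pi\right\rp d\mu\leq\frac2R\int_{B_{2R}}|S|\,d\mu\leq\frac{C\left(1+\mu(B_{8R})\right)}R . \]
By~\eqref{eqn:growth}, the right-hand side tends to zero along a sequence $R\to\infty$.  Therefore $TA^2\equiv0$.  If $k=1$ or $c\neq0$, then $T>0$.  So $A\equiv0$ and we are done.

Suppose that $k\geq2$ and $c=0$.  By~\eqref{eqn:algebra},
\[ 0=\tr(T_{k-1}A^2)=\sigma_1\sigma_k-(k+1)\sigma_{k+1}, \]
so Lemma~\ref{lem:double} gives $Z\equiv0$.  That is, $|\nabla\phi|^2=2(\phi-1)$, whence $\nabla^2\phi(\nabla\phi)=\nabla\phi$.  The flow of $\nabla\phi$ is therefore
\[ \Phi_t(x)=x+(e^t-1)\nabla\phi(x),\qquad t\in\bR . \]
Since $D\Phi_t$ is invertible for all $t\geq0$, the function $\phi$ is convex.  Thus $\Sigma=\{\phi=1\}=\{\nabla\phi=0\}$ is closed and convex.  Letting $t\to-\infty$ shows that $\Pi(x)\in\Sigma$, so $2(\phi-1)=|x-\Pi(x)|^2\geq\dist(x,\Sigma)^2$.  The reverse inequality holds because $\sqrt{2(\phi-1)}$ is $1$-Lipschitz.  Hence
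\[ \phi=1+\tfrac12\dist(x,\Sigma)^2 . \]
If $\Sigma$ is unbounded, it contains a ray, contradicting~\eqref{eqn:growth}.  If $\Sigma$ is bounded and is not a point, then $\phi$ is not $C^2$ along the line through a diameter of $\Sigma$.  So $\Sigma$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
The constant $\hsigma_{1,\phi}^2-|\cRic_\phi|^2$ is nonnegative by hypothesis.  Since $\oGamma{}_2^\pm=\{\pm\sigma_1\geq|A|\}$ and the measure is finite, Theorem~\ref{thm:k} applies.  The normalization of the measure forces $b=0$.
\end{proof}

\begin{remark}
\label{rk:decay}
Hypothesis (a) of the introduction clearly implies that $|\cRic_\phi|<|\hsigma_{1,\phi}|$.  Under (b) alone, there is an $\alpha>0$ such that $\nabla^2\phi\to\alpha I$ and $\hsigma_{1,\phi}=\frac12\alpha(\lambda-\alpha)|x|^2+O(|x|)$ at infinity.  As $\hsigma_{1,\phi}^2-|\cRic_\phi|^2$ is constant, $\alpha=\lambda$.  Then $\cRic_\phi\to0$, so this constant is nonnegative and Theorem~\ref{thm:2} applies.
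\end{remark}

\begin{remark}
\label{rk:sharp}
The function $\phi=\frac12(x_2^2+\dotsb+x_n^2)$ has $(Z;A)=(1;e_1\otimes e_1)\in\Gamma_k^+$ for all $k$, and $\mu(B_R)/R$ has a finite positive limit.  Thus~\eqref{eqn:growth} cannot be relaxed to linear growth.

Next let $\Sigma$ be a segment of length $(e-1)\sqrt{2\pi}$ and let $\phi=1+\frac12\dist(x,\Sigma)^2$.  Then $\phi\in C^{1,1}$, $\mu(\bR^n)=(2\pi)^{n/2}$, $Z=0$, and $A$ is almost everywhere a projection of rank at most one.  So~\eqref{eqn:standing} holds almost everywhere, with $c=0$, for every $k\geq2$.  Thus $C^{1,1}$ regularity does not suffice in Theorem~\ref{thm:k}.
\end{remark}

\section{Critical points on lens spaces}
\label{sec:lens}

By the scale invariance of $\mW_2$~\cite[Lemma~4.7]{Case}, we may fix $\lambda=1$ and treat the sectional curvature $K=\kappa^2$ as an unknown, which will be small.  On $S^3$ write
\[ g=dx^2+\kappa^{-2}\sin^2(\kappa x)\,d\theta_1^2+\kappa^{-2}\cos^2(\kappa x)\,d\theta_2^2,\qquad 0\leq x\leq L:=\frac\pi{2\kappa}. \]
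Functions of $x$ descend to $S^3/\bZ_N$.  Let $\phi=\phi(x)$ and $p=\phi'$.  Then
\[ Z:=1-\cY_\phi=1-\phi+\tfrac12p^2+3K, \]
and $A:=-\cRic_\phi$ has eigenvalues
\[ a_1=1-2K-p',\quad a_2=1-2K-\kappa p\cot\kappa x,\quad a_3=1-2K+\kappa p\tan\kappa x . \]
Put $s=Z+\tr A=-\hsigma_{1,\phi}$, and let $\av{\cdot}$ denote the mean with respect to $e^{-\phi}\dvol$.  Note that $a_3(0)=1-2K\neq0$.  In view of~\eqref{eqn:critical}, it suffices to find $\kappa$, $\gamma\in[4,12]$ and a smooth $\phi$ such that
\begin{gather}
\label{eqn:ode} s^2-|A|^2=\gamma K^2,\qquad s>0,\\
\label{eqn:trace} \av{2K\tr A+s\tr A-|A|^2}=0,\\
\label{eqn:mass} (2\pi)^{-3/2}\int_{S^3}e^{-\phi}\dvol=N .
\end{gather}

Set
\[ u=Z+a_2+a_3,\qquad D=(\gamma K^2+a_2^2+a_3^2)^{1/2},\qquad Z_*=D-a_2-a_3 . \]
We solve~\eqref{eqn:ode} in the region $u>0$.  There it is equivalent to the second order equation
\begin{equation}
\label{eqn:a1}
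 a_1=\frac{D^2-u^2}{2u}=-\omega(Z-Z_*),\qquad \omega:=\frac{D+u}{2u}\geq\frac12,
\end{equation}
and $s=(D^2+u^2)/2u$ is automatically positive.  Direct differentiation gives
\begin{align}
\label{eqn:Zprime} Z'&=-p(a_1+2K)=p\bigl(\omega(Z-Z_*)-2K\bigr),\\
\label{eqn:uprime} u'&=-a_1\left(p+\kappa\tan\kappa x-\kappa\cot\kappa x\right)+a_3\kappa\tan\kappa x-a_2\kappa\cot\kappa x .
\end{align}
Also, if $a_3>0$ then
\begin{equation}
\label{eqn:Zstar}
 |Z_*|\leq2|a_2|+4K .
\end{equation}

\subsection{Solutions starting from the two singular orbits}

For a smooth solution, $p(0)=0$ and $a_1(0)=a_2(0)$.  Given $\phi(0)$, equation~\eqref{eqn:ode} at $x=0$ then reads
\[ 2u^2=(Z+1-2K)^2+(1-2K)^2+\gamma K^2, \]
which determines $u(0)>0$.  In the unknowns $v=\bigl(p/x,\,(\phi-\phi(0))/x^2\bigr)$, equation~\eqref{eqn:a1} takes the form $xv'=F(x^2,v)$ with $F$ analytic, and both eigenvalues of $\partial_vF$ at the initial point equal $-2$.  By the Briot--Bouquet theorem (see~\cite[Chapter~4]{IKSY}), such a system has a unique analytic solution when no eigenvalue is a positive integer.  This solution is even in $x$, so $\phi$ is smooth near $\{x=0\}\subset S^3$.  It depends analytically on $(\phi(0),\gamma,K)$, including at $K=0$.  For $K>0$ the same discussion applies at $x=L$, with the roles of $a_2$ and $a_3$ exchanged.

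For $\alpha,\beta\in[-1,1]$, let the \emph{inner} and \emph{outer} solutions be those determined by
\[ \phi(0)=1+K\left(\tfrac13+\beta\right)\qquad\text{and}\qquad \phi(L)=1+\tfrac12(L+\alpha)^2, \]
respectively.  Where $\phi>1$ we write $r=\sqrt{2(\phi-1)}$ and $d=r-x$.

Let $\chi=\sum\chi_jx^{2j}$ be the solution of $\chi''+\chi'/x-x\chi'+\chi=0$ with $\chi_0=1$, and let $\zeta=\chi-x\chi'$.  Since $(2j+2)^2\chi_{j+1}=(2j-1)\chi_j$, all $\chi_j$ with $j\geq1$ are negative.  Hence $|\chi|\leq\zeta$, and $\zeta$ grows faster than any power of $x$.

\begin{lem}
\label{lem:inner}
For each $X>0$ and all small $K$, the inner solution exists on $[0,X]$.  There, uniformly in $\beta$ and $\gamma$ and with all derivatives,
\[ \phi=1+\frac{x^2}2+K\left(\frac{1-x^2}3+\beta\chi\right)+O(K^2),\qquad Z=K\left(\frac{8-x^2}3-\beta\zeta\right)+O(K^2). \]
\end{lem}

\begin{proof}
At $K=0$ the solution is $1+x^2/2$, with $u=a_3=1$ and $Z=a_1=a_2=0$.  Equation~\eqref{eqn:ode} can be written as
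\begin{equation}
\label{eqn:U}
 (Z+a_1+a_2)(s+a_3)=\gamma K^2+a_1^2+a_2^2 .
\end{equation}
So $\psi=\partial_K\phi|_{K=0}$ solves $\psi''+\psi'/x-x\psi'+\psi=x^2/3-1$, with $\psi(0)=\frac13+\beta$.  Thus $\psi=\frac13(1-x^2)+\beta\chi$, and the lemma follows from smooth dependence on parameters.
\end{proof}

\begin{lem}
\label{lem:outer}
There are absolute constants $X_0$ and $C$ with the following property.  If $X\geq X_0$ and $\kappa$ is small enough depending on $X$, then the outer solution exists on $[X,L]$, with $u>0$, and with $0<p<2x$ for $x<L$.  On $[X,L]$ it satisfies
\begin{equation}
\label{eqn:crude}
 |d-\alpha|\leq\tfrac12,\qquad |Z|\leq CL^2,\qquad \int_X^L|a_1|\,dx\leq CL,
\end{equation}
and on $[X,L/2]$ it satisfies
\begin{equation}
\label{eqn:fine}
 \frac{|d|}x\leq C\left(\frac{|d(X)|}X+K\right),\qquad |Z|+|a_2|\leq C\left(\frac{|d(X)|}X+Kx^2\right).
\end{equation}
\end{lem}

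\begin{proof}
Put $\ell=-Z(L)=\frac12(L+\alpha)^2-3K$.  At $x=L$ we have $a_1=u+\ell-1+2K>1$, so $p'(L)<0$.  Let $(x_0,L)\subset(X,L)$ be the largest interval on which the solution exists and satisfies $u>0$, $0<p<2x$ and $|d|<2$.  On it $|a_2|\leq3$ and $a_3\geq\frac12$, so $|Z_*|\leq7$ by~\eqref{eqn:Zstar}.

In the variable $\xi=\phi(L)-\phi$, equation~\eqref{eqn:Zprime} reads $dZ/d\xi=-\omega(Z-Z_*)+2K$.  Since $\omega\geq\frac12$, it follows that
\[ -7-(\ell-7)e^{-\xi/2}\leq Z\leq8 . \]
We also have
\begin{equation}
\label{eqn:rprime}
 p^2=2(Z+\ell-\xi)=r^2+2Z-6K,\qquad |d'|=\left|\frac pr-1\right|\leq\frac{2|Z|+6K}{r^2}.
\end{equation}
Where $\xi\leq L$, these give $x\geq L-5$ and $p^2\geq L^2\min(\xi,1)/C$.  This part of the interval thus contributes at most
\[ \frac C{L^2}+C\int_0^Le^{-\xi/2}\,\frac{d\xi}p\leq\frac CL \]
to $\int|d'|\,dx$.  Where $\xi\geq L$, we have $|Z|\leq8$ and $|p^2-r^2|\leq17$.  This part contributes at most $C/X$, and on it $p\geq x/2$.

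Hence, for $X_0$ large, $|d-\alpha|\leq\frac12$, and the inequalities $0<p<2x$ remain strict as $x\downarrow x_0$.  Moreover, $p+\kappa\tan\kappa x-\kappa\cot\kappa x$ is bounded below by a positive constant near $x_0$, while $a_2$ and $a_3$ are bounded there.  Since $D\geq\frac12$, equations~\eqref{eqn:a1} and~\eqref{eqn:uprime} show that $u'<0$ whenever $u$ is small.  So $u$ stays away from zero as $x\downarrow x_0$.  Therefore $x_0=X$, and the solution extends to $X$.

If $a_1<0$, then $\omega\leq1$, so $a_1\geq-15$.  Also $\int_X^La_1\,dx=(1-2K)(L-X)+p(X)$.  This completes the proof of~\eqref{eqn:crude}.

Now let $m$ be the maximum of $|d|/x$ on $[X,L/2]$.  On this interval $|1-\kappa x\cot\kappa x|\leq CKx^2$ and $|p-r|\leq(2|Z|+6K)/r$.  So, for $X_0$ large,
\[ |a_2|\leq m+CKx^2+\tfrac18|Z|,\qquad |Z_*|\leq2m+C_2Kx^2+\tfrac14|Z| \]
for an absolute constant $C_2$.  Let $B(x)=8m+C_3Kx^2$ with $C_3=4C_2+16$.  Then $|Z|\leq8<B$ at $x=L/2$.  At any point where $|Z|=B$ we have $(\sgn Z)(Z-Z_*)\geq\frac12C_3Kx^2$, and so by~\eqref{eqn:Zprime}
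\[ |Z|'\geq\frac x2\left(\frac{C_3}4Kx^2-2K\right)>B' . \]
Hence there is no largest such point, and $|Z|<B$ on $[X,L/2]$.  Then~\eqref{eqn:rprime} gives $|d'|\leq C(m/x^2+K)$, whence $m\leq|d(X)|/X+Cm/X^2+CK$.  For $X_0$ large this yields~\eqref{eqn:fine}.
\end{proof}

\subsection{The integral constraints}

Fix $X\geq X_0$.  We say that the inner and outer solutions \emph{match} if they have the same values of $r$ and $Z$ at $X$.  They then have the same $\phi$ and $p$ there, and together form a smooth solution of~\eqref{eqn:ode} on $S^3$.

\begin{lem}
\label{lem:asymptotics}
For any sequence of matching solutions with $\kappa\to0$,
\begin{align*}
 \av{2K\tr A+s\tr A-|A|^2}&=\frac{\gamma-8}2K^2+o(K^2),\\
 (2\pi)^{-3/2}\int_{S^3}e^{-\phi}\dvol&=\frac{\sqrt{2\pi}}{e\kappa}\,(1+o(1)).
\end{align*}
\end{lem}

\begin{proof}
Constants may now depend on $X$.  Write $y=x^2$.  By Lemma~\ref{lem:inner}, $d(X)=O(K)$.  So~\eqref{eqn:fine}, \eqref{eqn:rprime} and~\eqref{eqn:a1} show that on $[0,\kappa^{-1/2}]$
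\begin{equation}
\label{eqn:dominate}
 |Z|+|a_1|+|a_2|+\left|\phi-1-\tfrac y2\right|\leq CK(1+y),\qquad |p-x|\leq CKx .
\end{equation}
Lemma~\ref{lem:inner} applies on every compact interval, and $\zeta$ grows faster than $y$.  Hence the bound on $Z$ forces $\beta\to0$.  Lemma~\ref{lem:inner} and~\eqref{eqn:U} now give $p=x(1-\frac23K+o(K))$ and
\begin{align*}
 a_1&=-\tfrac43K+o(K),\qquad a_2=\tfrac13K(y-4)+o(K),\\
 a_3&=1+K(y-2)+\tfrac13K^2(y^2-2y)+o(K^2),\\
 s-a_3&=\tfrac12K^2\left(\gamma+\tfrac19(y^2-8y+32)\right)+o(K^2).
\end{align*}
The measure $e^{-\phi}\dvol$ pushes forward to a multiple of $e^{-y/2}(1-\frac13Ky+o(K))\,dy$.

In these expansions, each remainder $o(K^j)$ divided by $K^j$ tends to zero locally uniformly.  By~\eqref{eqn:dominate}, it is also bounded by a fixed polynomial in $y$ on $[0,\kappa^{-1/2}]$.  The region $x\geq\kappa^{-1/2}$ contributes $o(K^2)$ to the means of all the exact quantities below.  Indeed, there $\phi\geq x^2/4$, these quantities are affine in $A$ and $s$ (note that $s\tr A-|A|^2=\gamma K^2-sZ$), and~\eqref{eqn:crude} applies.  We may therefore integrate the expansions term by term.

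This gives the asymptotics of the weighted volume.  It also shows that for polynomials $f(y)$,
\[ \av{f}=Ef-\tfrac13K\Cov(f,y)+o(K), \]
where $E$ and $\Cov$ refer to the exponential distribution with $Ey=2$, $Ey^2=8$ and $Ey^3=48$.  In particular, $\av{a_3}=1+O(K^2)$.

To find $\av{a_1+a_2}$ to second order, we use the weighted Bianchi identity $\delta_\phi A=\nabla s$ (see~\cite[Section~3]{Case}).  It implies that
\begin{equation}
\label{eqn:pohozaev}
 \av{\lp A,\nabla V\rp}=\av{(s-1)\delta_\phi V}
\end{equation}
for every smooth vector field $V$.  Take $V=\frac1{2K}\nabla\sin^2\kappa x$.  Then
\begin{align*}
 \lp A,\nabla V\rp&=a_1+a_2-(2a_1+a_2+a_3)\sin^2\kappa x,\\
 \delta_\phi V&=2\cos2\kappa x-\frac{p\sin2\kappa x}{2\kappa}=2-y+\tfrac13K(2y^2-10y)+o(K).
\end{align*}
Up to errors $o(K^2)$, we compute that
\[ \av{(2a_1+a_2+a_3)\sin^2\kappa x}=K\av{y}+K^2E(y^2-6y)=2K-\tfrac{16}3K^2 \]
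and
\begin{align*}
 \av{(s-1)\delta_\phi V}&=-K\av{(y-2)^2}+K^2E\left[(y-2)\left(\frac{2y^2-10y}3-\frac{7y^2-20y}{18}\right)\right]\\
 &=-4K+\tfrac{16}3K^2+(8-8)K^2 .
\end{align*}
Thus~\eqref{eqn:pohozaev} gives $\av{a_1+a_2}=-2K+o(K^2)$.  Finally,
\begin{align*}
 2K\tr A+s\tr A-|A|^2&=2Ka_3+(a_1+a_2)+(2K+s-1)(a_1+a_2)\\
 &\quad+(s-a_3)a_3-a_1^2-a_2^2 .
\end{align*}
The mean of $2Ka_3+(a_1+a_2)$ is $o(K^2)$.  Up to $o(K^2)$, the mean of the remaining terms is
\[ K^2E\left[\frac{y(y-8)}3+\frac\gamma2-\frac{y^2-8y+32}{18}\right]=K^2\left(-\frac83+\frac\gamma2-\frac43\right). \qedhere \]
\end{proof}

\subsection{Matching}

We use the following form of the Poincar\'e--Miranda theorem~\cite{Miranda}.  Let $F_1,\dotsc,F_4$ be continuous on $[-1,1]^4$.  Suppose that $t_iF_i>0$ at every point where $t_i=\pm1$ and $F_j=0$ for all $j<i$.  Then the $F_i$ have a common zero.  Indeed, for large $\Lambda$ the functions $F_i+\Lambda t_i\sum_{j<i}|F_j|$ have the same common zeros and, by compactness, have the sign of $t_i$ on the whole of the faces $t_i=\pm1$.

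\begin{proof}[Proof of Theorem~\ref{thm:lens}]
Let $\kappa_N=\sqrt{2\pi}/(eN)$, and consider the box
\[ (\alpha,\beta,\gamma,\kappa)\in[-1,1]\times[-1,1]\times[4,12]\times[\kappa_N/2,2\kappa_N]. \]
We fix a large $X$ below, and then take $N$ large.  Define
\[ F_1=r_{\mathrm{out}}(X)-r_{\mathrm{in}}(X),\qquad F_2=Z_{\mathrm{out}}(X)-Z_{\mathrm{in}}(X). \]
Let $F_3$ be the left-hand side of~\eqref{eqn:trace}, and let $F_4$ be $N$ minus the left-hand side of~\eqref{eqn:mass}.  Both are computed using the inner solution on $[0,X]$ and the outer solution on $[X,L]$.  All four functions are continuous on the box.

Since $r_{\mathrm{in}}(X)=X+O(K)$, estimate~\eqref{eqn:crude} shows that $\alpha F_1>0$ when $\alpha=\pm1$.  If $F_1=0$, then Lemma~\ref{lem:inner} gives $|d(X)|\leq K(X^2+\zeta(X))/X+O(K^2)$.  Together with~\eqref{eqn:fine}, this yields
\[ |F_2-K\beta\zeta(X)|\leq CK\left(X^2+\frac{\zeta(X)}{X^2}\right)+O(K^2) \]
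with $C$ absolute.  Fix $X\geq X_0$ so large that $C(X^2+\zeta(X)/X^2)\leq\frac12\zeta(X)$.  Then, for large $N$, we have $\beta F_2>0$ when $\beta=\pm1$ and $F_1=0$.

If $F_1=F_2=0$, then the solutions match and Lemma~\ref{lem:asymptotics} applies.  For large $N$ it shows that $F_3<0$ when $\gamma=4$ and $F_3>0$ when $\gamma=12$.  It also shows that $F_4<0$ when $\kappa=\kappa_N/2$ and $F_4>0$ when $\kappa=2\kappa_N$.

Hence $F_1,\dotsc,F_4$ have a common zero.  This is a smooth solution of~\eqref{eqn:ode}, \eqref{eqn:trace} and~\eqref{eqn:mass}, and so it descends to the required critical point on $S^3/\bZ_N$.
\end{proof}

\end{document}
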